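\documentclass{amsart}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A coloring proof of bounded packing for separable subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65; Secondary 20E26}
\keywords{bounded packing, separable subgroup, coloring}

\begin{abstract}
Yang proved that a separable subgroup of a countable group has bounded
packing. We give a simpler proof, in which the ambient group is colored
with finitely many colors so that distinct cosets of the same color are
far apart. Nothing is used beyond the definitions and the pigeonhole
principle.
\end{abstract}

\maketitle

\section{Introduction}

Hruska and Wise \cite{HW} introduced the following condition, which limits
how many cosets of a subgroup can all come near one another. We call a
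metric on a countable group \textit{proper} if its balls are finite, and we
write $d(X,Y)=\inf\{d(x,y):x\in X,\ y\in Y\}$ for subsets $X$ and $Y$.

\begin{definition}
Fix a proper left invariant metric $d$ on a countable group $G$. A subgroup
$H\le G$ has \textit{bounded packing} if for every $D>0$ there is an integer
$N$ such that, among any $N$ distinct left cosets of $H$, some two are at
distance greater than $D$.
\end{definition}

A subgroup is \textit{separable} when it equals the intersection of the
finite index subgroups that contain it. Our purpose is to simplify the proof
of the following result.

\begin{theorem}[Yang \cite{Yang}]
In a countable group $G$, every separable subgroup $H$ has bounded packing.
\end{theorem}

Mal'cev's theorem \cite{Mal}, in its standard form for virtually polycyclic
groups, says that every subgroup of such a group is separable. This is how
Yang settled \cite[Conjecture 2.14]{HW}.

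\begin{corollary}[Yang \cite{Yang}]
All subgroups of virtually polycyclic groups have bounded packing.
\end{corollary}

\begin{remark}
The general proofs of the Theorem that we know are Yang's and its adaptation
by Sardar \cite[Theorem 2.4 and Corollary 2.5]{Sar}. Sahattchieve \cite{Sah}
proved special cases of the Corollary by dynamical methods.

Yang starts with a family of pairwise close cosets, translates it so that it
contains $H$, and covers it by finitely many double cosets of $H$. He then
takes one finite index subgroup $K\ge H$ that avoids all short elements
outside $H$. A second double coset argument shows, by contradiction, that no
two members of the family lie in the same coset of $K$.

The proof below colors the elements of $G$, with one coordinate for each
short element outside $H$. The only thing to check is then that $x$ and $xf$
differ in the coordinate indexed by $f$. This removes the translation, both
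double coset arguments and the contradiction. It also removes the passage
from separating one element to separating a finite set, since no subgroups
are intersected.

The underlying idea, to exclude short elements by separability and then
count cosets, is Yang's. Our color classes are the cosets of a subgroup that
could serve as his $K$, so the gain is in the argument and not in the bound.
Coloring by finite quotients is itself a familiar device. It is used for
walls by Dranishnikov and Schroeder \cite{DS}, and for axes by Bestvina,
Bromberg and Fujiwara \cite[\S 3.5]{BBF}.
\end{remark}

\section{Proof of the Theorem}

\begin{proof}
Fix $D>0$. The set $F=\{f\in G\setminus H: d(1,f)<D+1\}$ is finite because
$d$ is proper. For each $f\in F$, choose a finite index subgroup $K_f\ge H$
with $f\notin K_f$. Give each $x\in G$ the color
\[
  (xK_f)_{f\in F}.
\]
There are at most $M=\prod_{f\in F}[G:K_f]$ colors, where an empty product
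is $1$. Since $H\le K_f$ for all $f$, each left coset of $H$ has a single
color.

If $xH\ne yH$ and $d(x,y)<D+1$, then $f=x^{-1}y$ lies in $F$, and
$xK_f\ne yK_f$ because $f\notin K_f$. So distinct cosets of the same color
are at distance at least $D+1$. Among any $M+1$ cosets, two have the same
color.
\end{proof}

\begin{remark}
The same coloring proves the extension in \cite[Theorem 2.4]{Sar}: any
intersection $H$ of subgroups with bounded packing has bounded packing.
Choose the $K_f$ from among those subgroups, and consider a family of
$H$-cosets at pairwise distance at most $D$. As above, its members have
distinct colors. For each $f$, their $f$-coordinates are $K_f$-cosets at
pairwise distance at most $D$, because $xH\subseteq xK_f$. These coordinates
therefore take at most $n_f$ values, where $n_f$ depends only on $K_f$ and
$D$. Hence the family has at most $\prod_{f\in F}n_f$ members. The proof in
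\cite{Sar} quotes the case of finite intersections from \cite{HW}, which is
not needed here.
\end{remark}

\end{document}
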